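\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bw}{\mathbf w}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Vortex--Domain Wall Duality and the Ground State of a $p$-wave Superfluid on a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the mean-field energy of a $p$-wave superfluid on a sphere without assuming axial symmetry. When the fermions are treated locally, an exact duality maps each axisymmetric domain wall to a state of one chirality with the same energy. In the lowest Landau level, we prove that the minimizers are the antipodal vortex pair and the equatorial wall, and that they are degenerate throughout the BEC--BCS range. With all Landau levels included, the vortex pair is the only axisymmetric state that can be a ground state, at any radius. Walls are stabilized by the finite size of the Cooper pairs. For weak Landau-level mixing we classify all ground states and obtain the first-order boundary between the two phases in closed form.
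\end{abstract}

\maketitle

{\it Introduction.}
A chiral Cooper pair feels Gaussian curvature as a magnetic field \cite{Read,Shi}. On a sphere this is a monopole field, so a $p\pm ip$ superfluid must contain defects. Which defects it chooses is a question of energy.

Moroz, Hoyos and Radzihovsky \cite{Moroz} proposed a vortex pair and a domain wall as candidates, and noted that the choice depends on the equation of state. Fan, Zhang and Shi \cite{Fan} solved a two-channel model numerically and found three phases: (a) an antipodal vortex pair, (b) a wall away from the equator, and (c) a wall on the equator. Their calculation assumes that the order parameter has a single azimuthal number $m$. To our knowledge it remains the most complete treatment. More is known for one-component order, on closed surfaces near onset \cite{Park} or with small cores \cite{IJ}, and in the flat disk, where minimality of the symmetric vortex was recently proved \cite{disk}. Those models have no chiral domain walls.

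Here we treat both chiralities analytically and allow arbitrary order parameters. There are three main results.

i). In the local theory restricted to the lowest Landau level (LLL), the minimizers are exactly (a) and (c). They have equal energy for every strictly convex equation of state (Theorem 1).

ii). In the full local theory, neither (b) nor (c) is a ground state, at any radius, detuning or temperature (Theorem 2).

iii). The gradient energy of the fermions favors (c). When it competes with weak Landau-level mixing, every ground state is exactly of type (a) or (c), and we compute the transition (Theorem 3). In the Ginzburg-Landau theory of Eq.~(\ref{GL}) it lies at $\delta\simeq\tau^2/112$.

The appendix adds an exact finite-size result, which corrects the low-density argument of Ref.~\cite{Fan}.

{\it Model.}
We use the mean-field model of Ref.~\cite{Fan} on a sphere of radius $R$. The order parameter is a complex tangent field $\bD$, and
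\begin{equation}
\Omega=\int\! ds\Big[\frac{|\nabla\bD|^2}{4m_f}+(\epsilon-2\mu)|\bD|^2\Big]+\Omega_F[\bD].
\label{Omega}
\end{equation}
Here $\Omega_F$ is the grand potential of the Bogoliubov-de Gennes (BdG) Hamiltonian with pairing operator $O=-2i\lambda\bD\cdot\nabla-i\lambda\,\mathrm{div}\bD$. By a ground state we mean a global minimizer at fixed $\mu$ and $T\ge0$.

As in the two-body problem \cite{Shi}, a position $\be_3$ and a tangent direction $\be_1$ define a rotation $g=(\be_1,\be_2,\be_3)\in SO(3)$, with Euler angles $(\phi,\theta,\gamma)$. We represent $\bD$ by the scalar function
\begin{equation}
u(g)=2\lambda\,\bD\cdot\be_1=u_+(\theta,\phi)e^{i\gamma}+u_-(\theta,\phi)e^{-i\gamma}.
\label{lift}
\end{equation}
The amplitudes $u_\pm$ describe $p_\theta\pm ip_\phi$ pairing. We call functions of this form admissible.

Let $\av{\cdot}$ be the Haar average and $C$ the Casimir operator, with eigenvalues $J(J+1)$. The molecular kinetic energy above the LLL is proportional to $K[u]=\av{u^*(C-2)u}\ge0$. This form is diagonal in the components $h(\theta)e^{i(m\phi\pm\gamma)}$, on which
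\begin{equation}
K=\Big\langle|h'|^2+\Big[\frac{(m\mp\cos\theta)^2}{\sin^2\theta}-1\Big]|h|^2\Big\rangle .
\label{Km}
\end{equation}

If $\bD$ varies slowly on the scale of a pair, $\Omega_F$ can be evaluated in the local density approximation. The energy per area is then the case $\sigma=0$ of
\begin{equation}
\cE[u]=\kappa K[u]+\sigma D[u]+\cP[u],\quad \cP[u]=\av{F(|u|^2)},
\label{E}
\end{equation}
with $\kappa=1/(8m_f\lambda^2R^2)$, $\xi_k=k^2/2m_f-\mu$ and
\begin{align}
F(s)={}&\Big(\kappa+\frac{\epsilon-2\mu}{2\lambda^2}\Big)s+\int_0^\Lambda\frac{k\,dk}{2\pi}\Big[\frac{\xi_k}{2}\nonumber\\
&-T\ln 2\cosh\frac{\sqrt{\xi_k^2+k^2s}}{2T}\Big].
\label{F}
\end{align}
We call this the local theory. The remaining term is $D[u]=\lambda^2R^2\av{|\mathrm{div}\bD|^2}$. It is generated by the finite pair size, and we derive its coefficient near $T_c$ below.

The function $F$ is strictly convex for every $\mu$. At $T=0$ this is the concavity of the square root. At $T>0$ it follows from $\ln\cosh(E/2T)=\sum_{\omega>0}\ln(1+E^2/\omega^2)$, where $\omega$ runs over fermionic Matsubara frequencies. We assume that the system is superfluid and stable, so that $F'(0)<0$ and $F(s)\to\infty$. If $T>0$ or $\mu<0$, then $F''$ is bounded. Otherwise $F'$ has at worst a logarithmic singularity at $s=0$, which is allowed in Theorems 1 and 2.

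{\it Lowest Landau level.}
The kernel of $K$ consists of the functions
\begin{equation}
u=\bp\cdot\be_1+\bq\cdot\be_2,\qquad \bp,\bq\in\mathbb C^3 .
\label{LLL}
\end{equation}
For them $D=|\bp|^2/3$. Two families with $\av{|u|^2}=1$ will be important:
\begin{align}
\cV:\ u&=\sqrt{3/2}\;e^{i\chi}\,\br\cdot(\be_1\pm i\be_2),\nonumber\\
\cW:\ u&=\sqrt{3/2}\,(\br_1+i\br_2)\cdot(\be_2\cos\eta+\be_1\sin\eta).\nonumber
\end{align}
Here $\br$ is a real unit vector and $\br_1,\br_2$ are real and orthonormal. The family $\cV$ describes vortices at $\pm\br$. The family $\cW$ describes equatorial walls, with $u_\pm\propto(1\pm\cos\theta)e^{i(\phi\mp\eta)}$ about the axis $\br_1\times\br_2$.

In both families $|u|^2$ is distributed as $\rho=\frac32(1-z^2)$, with $z$ uniform on $[-1,1]$. At norm $\av{|u|^2}=n$, both therefore have potential energy
\begin{equation}
\Phi(n)=\int_0^1F(n\rho)\,dz .
\end{equation}

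{\bf Theorem 1.} {\it Let $F$ be strictly convex. Every LLL state with $\av{|u|^2}=n>0$ satisfies $\cP[u]\ge\Phi(n)$. Equality holds if and only if $u/\sqrt n\in\cV\cup\cW$.}

{\it Proof.} We show that $|u|^2$ is distributed as $X\rho$, where $X\ge0$ is a random variable independent of $z$. The ingredients are Khinchin's idea of writing a unimodal law as a mixture of uniform laws \cite{Feller}, and Archimedes' theorem that a coordinate on $S^2$ is uniform.

First let $\bp,\bq$ be real. By the singular value decomposition and the invariance of Haar measure, $u$ is distributed as $Y=s_1g_{11}+s_2g_{22}$. Here $s_1\ge s_2\ge0$, $s_1^2+s_2^2=|\bp|^2+|\bq|^2$ and $s_1s_2=|\bp\times\bq|$.

Write the unit quaternion of $g$ as $y_0+iy_1=\sqrt t\,e^{i\alpha}$ and $y_3+iy_2=\sqrt{1-t}\,e^{i\beta}$. Then $t,\alpha,\beta$ are independent and uniform. Since $g_{11}=y_0^2+y_1^2-y_2^2-y_3^2$ and $g_{22}=y_0^2-y_1^2+y_2^2-y_3^2$,
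\begin{gather}
Y=tP-(1-t)Q,\nonumber\\
P=s_1+s_2\cos2\alpha,\quad Q=s_1+s_2\cos2\beta .
\end{gather}
Given $\alpha$ and $\beta$, the variable $Y$ is uniform on $[-Q,P]$, an interval containing zero. Symmetrizing in $\alpha\leftrightarrow\beta$ turns this law into a mixture of the uniform laws on $[-P,P]$ and $[-Q,Q]$, with weights proportional to $P$ and $Q$. Hence $Y$ is distributed as $Bz$, with $B$ independent of $z$ and $0\le B\le2s_1$.

The Haar moments $\av{g_{11}^4}=1/5$, $\av{g_{11}^2g_{22}^2}=2/15$ and $\av{g_{11}^3g_{22}}=0$ give
\begin{equation}
\mathbb EB^2=|\bp|^2+|\bq|^2,\quad \mathrm{Var}\,B^2=2|\bp\times\bq|^2 .
\label{real}
\end{equation}

For complex $\bp,\bq$, multiply $u$ by an independent uniform phase $e^{i\chi}$. The real case, applied at each $\chi$, shows that $\mathrm{Re}(e^{i\chi}u)$ again has a law of the form $Bz$. Let $(x,y,z)$ be uniform on $S^2$ and independent of $B$. The complex variables $e^{i\chi}u$ and $B(x+iy)$ are both rotation invariant, and their real parts have the same law. Their characteristic functions therefore agree. Taking moduli proves the claim, with $X=2B^2/3$.

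Since $\mathbb EX=n$ and $\Phi$ is strictly convex, Jensen's inequality gives
\begin{equation}
\cP[u]=\mathbb E\,\Phi(X)\ge\Phi(n),
\label{Jensen}
\end{equation}
with equality exactly when $X$ is constant. Apply Eq.~(\ref{real}) to $\mathrm{Re}(e^{i\chi}\bp)$ and $\mathrm{Re}(e^{i\chi}\bq)$, and add the variance of the conditional mean to the mean conditional variance. The result is
\begin{align}
18\,\mathrm{Var}X={}&|\bp\cdot\bp+\bq\cdot\bq|^2+2|\bp\times\bq|^2\nonumber\\
&+4|\mathrm{Re}(\bp\times\bq^*)|^2 .
\label{SOS}
\end{align}
The middle term vanishes when $\bp=c_1\bw$ and $\bq=c_2\bw$. The other two conditions then become
\begin{equation}
(c_1^2+c_2^2)\,\bw\cdot\bw=0,\quad \mathrm{Im}(c_1c_2^*)\,\bw\times\bw^*=0 .
\label{factors}
\end{equation}
If $\bw\cdot\bw\ne0$, then $c_2=\pm ic_1$ and $\bw$ is real up to a phase, which gives $\cV$. If $\bw\cdot\bw=0$, then $\bw\times\bw^*\neq0$ and $c_1c_2^*$ is real, which gives $\cW$. $\square$

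We will also need these minima to be nondegenerate. Suppose $F\in C^2[0,\infty)$ with $F''>0$. Let $n_0$ minimize $\Phi$, and put $\cO=\sqrt{n_0}\,(\cV\cup\cW)$. Since $X$ is bounded, Eq.~(\ref{Jensen}) improves near $\cO$ to $\cP\ge\Phi(n)+c\,\mathrm{Var}X$ with $c>0$.

The map $\bp\times\bq$ vanishes only to first order transversally to its nonzero solutions. In each product in Eq.~(\ref{factors}), exactly one factor vanishes at a given point of $\cO$, again only to first order. Together with $\Phi''>0$, this shows that the Hessian of $\cP$ on the LLL is positive definite normal to $\cO$.

{\it Many-body ground state.}
The degeneracy in Theorem 1 comes from a duality that holds in all Landau levels. Inversion $g\to g^{-1}$ preserves both Haar measure and $C$. Hence $\tilde u(g)=u(g^{-1})$ has the same $K$ and $\cP$ as $u$.

Inversion acts as $(\phi,\theta,\gamma)\to(\pi-\gamma,\theta,-\pi-\phi)$, so it exchanges azimuthal number and chirality. In general $\tilde u$ is not admissible, but it is admissible when $m=\pm1$. For $m=1$,
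\begin{align}
u&=e^{i\phi}\big[a(\theta)e^{i\gamma}+b(\theta)e^{-i\gamma}\big],\nonumber\\
\tilde u&=e^{-i\gamma}\big[a(\theta)e^{-i\phi}+b(\theta)e^{i\phi}\big].
\label{dual}
\end{align}
A wall at the latitude where $|a|=|b|$ thus has the same local energy as a state of one chirality with two vortices at that latitude.

Define the vortex pair as the minimizer among states $f(\theta)e^{i\gamma}$ with $f\ge0$. It is nonzero because $F'(0)<0$. The energy is strictly convex in $f^2$, so $f$ is unique and symmetric about the equator. By the strong maximum principle, $f>0$ on $(0,\pi)$.

{\bf Theorem 2.} {\it Let $\sigma=0$ and let $\kappa>0$ be arbitrary. Up to rotation, phase and chirality, the vortex pair is the only state of definite $m$ that can be a ground state. Its energy is strictly below that of every equatorial wall, meaning every $m=\pm1$ state with $|u_+(\theta)|=|u_-(\pi-\theta)|$. It is also strictly below that of every other state having no $m=\pm1$ component about some axis.}

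{\it Proof.} We begin with the last statement, using a Fourier-mode comparison of the kind familiar from the disk problem \cite{disk}. Put $U=F'(f^2)/\kappa$. Convexity of $F$ and the equation for $f$ give
\begin{equation}
\cE[u]-\cE[fe^{i\gamma}]\ge\kappa\big(K[u]+\av{U|u|^2}\big).
\label{tangent}
\end{equation}
The right side is diagonal in $m$ and in chirality. For $m=0$ the bracket equals $\av{f^2|(h/f)'|^2}\ge0$. For $|m|\ge2$, Eq.~(\ref{Km}) adds the positive potential $(m^2\mp2m\cos\theta)/\sin^2\theta$. Equal energies therefore require $u=f(c_+e^{i\gamma}+c_-e^{-i\gamma})$. Strict convexity also requires $|u|=f$, so $c_+c_-=0$.

Now take $m=1$; the case $m=-1$ follows by a rotation. Replacing $a,b$ by their moduli leaves $\cP$ unchanged and does not raise $K$, so we may assume $a,b\ge0$. If $u$ is a ground state, so is $\tilde u$. Since $|\tilde u|$ is independent of $\gamma$, the function $F'(|\tilde u|^2)\tilde u$ is admissible. The Euler-Lagrange equation thus holds without any projection:
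\begin{equation}
\kappa(C-2)\tilde u+F'(|\tilde u|^2)\tilde u=0 .
\label{EL}
\end{equation}
The first term contains only the harmonics $e^{\pm i\phi}$, so the same is true of the second. Taking its real part at $\gamma=0$, we see that
\[
F'(a^2+b^2+2ab\cos2\phi)\,(a+b)\cos\phi
\]
is a multiple of $\cos\phi$. As $F'$ is strictly increasing, $ab=0$ at every $\theta$.

The equations for $a$ and $b$ then decouple. By the strong maximum principle each function is positive or identically zero, so one of them vanishes identically. Hence no wall is a ground state. The remaining state is a doubly quantized vortex, whose energy is shown in the appendix to exceed that of the pair.

Finally, for an equatorial wall $a(\theta)=b(\pi-\theta)$. Then $\tilde u$ is invariant under the half turn about the $y$ axis, $(\phi,\theta,\gamma)\to(\pi-\phi,\pi-\theta,\gamma-\pi)$. It has only even $m$ about that axis, so its energy is at least that of the pair. Equality would make $\tilde u$ a vortex pair and hence a solution of Eq.~(\ref{EL}), which we have just excluded. $\square$

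{\it Finite pair size.}
Theorem 2 shows that a stable wall needs the gradient energy of the fermions. On the BCS side this is described by quasiclassical theory \cite{Stone}. Neglecting shell oscillations, and up to a constant,
\begin{equation}
\frac{\Omega_F}{4\pi R^2}=-2\pi\nu T\sum_{0<\omega<\omega_c}\av{\Gamma_\omega},\qquad \nu=\frac{m_f}{2\pi}.
\label{qc}
\end{equation}
Here $\Gamma_\omega/v_F$ is the largest growth rate, per unit length $\ell$ along a great circle, of solutions of
\begin{equation}
v_F\partial_\ell\Psi=\begin{pmatrix}\omega&d\\ d^*&-\omega\end{pmatrix}\Psi,\qquad d=k_Fu .
\end{equation}

The matrix is Hermitian, so $\Gamma_\omega$ is at most the average of $\sqrt{\omega^2+|d|^2}$ along the circle. Equality requires $\Psi$ to remain a top eigenvector. Its direction is then fixed, so $d$ is constant. Thus Eq.~(\ref{qc}) is bounded below by its local approximation, with equality exactly when $u$ is constant on every great circle.

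The vector $\be_2$ is conserved along a great circle, so in the LLL this condition means $\bp=0$. Theorem 1 now shows that {\it in the LLL, the quasiclassical energy at fixed norm is minimized only by the equatorial walls with $\sin\eta=0$}. These walls cost no fermionic gradient energy, because each quasiparticle sees a constant gap along its orbit.

Near the transition temperature $T_c$ we can use the expansion \cite{Stone}
\[
\av{\Gamma_\omega}=\omega+\frac{\av{|d|^2}}{2\omega}-\frac{\av{|d|^4+v_F^2|\partial_\ell d|^2}}{8\omega^3}+\cdots .
\]
Averaging over $\gamma$ and integrating by parts gives $R^2\av{|\partial_\ell u|^2}=K/4+D$. After rescaling $u$ and the energy, Eq.~(\ref{Omega}) becomes
\begin{equation}
K[u]+\delta D[u]-\tau\av{|u|^2}+\tfrac12\av{|u|^4},
\label{GL}
\end{equation}
where, with $\lambda$ taken at the Fermi scale,
\begin{gather}
\delta=\frac{\delta_0}{1+\delta_0/4},\qquad
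\delta_0=\frac{7\zeta(3)}{2\pi^3}\Big(\frac{m_f\lambda E_F}{T_c}\Big)^2,\nonumber\\
\tau=\frac{2(m_f\lambda k_FR)^2}{\pi(1+\delta_0/4)}\Big(1-\frac{T}{T_c}\Big).
\label{param}
\end{gather}
Under $u\to\sqrt\tau\,u$, Eq.~(\ref{GL}) is $\tau^2$ times Eq.~(\ref{E}), with $\kappa=1/\tau$, $\sigma=\delta/\tau$ and $F=-s+s^2/2$.

{\it Phase diagram.}
Landau-level mixing favors the pair, while $\sigma$ favors the wall. To compare the two effects, define for odd $J\ge3$
\begin{gather}
r_J^2=\frac{2J+1}{J(J+1)}\Big[\int_0^1\!F'(n_0\rho)\sqrt{n_0\rho}\;P_J^1(z)\,dz\Big]^2,\nonumber\\
w_J=\frac{2P_J^1(0)^2}{J(J+1)}=\frac38,\ \frac{15}{64},\ \dots,\\
S_V=\sum_J\frac{r_J^2}{J(J+1)-2},\quad S_W=\sum_J\frac{w_Jr_J^2}{J(J+1)-2}.\nonumber
\end{gather}
The $w_J$ decrease, since $w_{J+2}/w_J=J(J+2)/[(J+1)(J+3)]$. Some $r_J$ is nonzero, since $F'$ is not constant. Hence $S_V>S_W$.

{\bf Theorem 3.} {\it Fix $F\in C^2[0,\infty)$ as above, with $F''$ positive and bounded. There is a $\kappa_0$ such that, for all $\kappa>\kappa_0$ and all $\sigma\ge0$, every ground state of Eq.~(\ref{E}) is, about a suitable axis, either (a) an $m=0$ state close to $\sqrt{n_0}\,\cV$, or (c) an $m=1$ equatorial wall close to $\sqrt{n_0}\,\cW$. As $\kappa\to\infty$, uniformly in $\sigma$,}
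\begin{equation}
\min\cE=\Phi(n_0)+\min\Big\{\frac{\sigma n_0}{2}-\frac{S_V}{\kappa},-\frac{S_W}{\kappa}\Big\}+o\Big(\frac1\kappa\Big).
\label{min}
\end{equation}
{\it The ground state is (a) below, and (c) above, the first-order line}
\begin{equation}
\sigma\kappa=2(S_V-S_W)/n_0+o(1).
\label{line}
\end{equation}

{\it Proof.} Let $\|\cdot\|$ be the $H^1$ norm. Since $F''$ is bounded and $H^1\subset L^4$, the functional $\cP$ is $C^2$ on $H^1$. Since $F$ grows at least linearly, minimizers exist. The wall with $\eta=0$ shows that $\min\cE\le\Phi(n_0)$, so they are bounded uniformly for large $\kappa$.

Write a minimizer as $u=u_1+v$, with $u_1$ in the LLL and $v$ in $J\ge2$. Then $K[u]\ge c\|v\|^2$. Let $r(u_1)$ be the projection of $F'(|u_1|^2)u_1$ onto admissible functions with $J\ge2$. Taylor's theorem gives
\begin{align}
\cE[u]={}&\cP[u_1]+\sigma D[u]+\kappa K[v]\nonumber\\
&+2\,\mathrm{Re}\av{r^*v}+O(\|v\|^2).
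\end{align}
By Theorem 1, $\cP[u_1]\ge\Phi(n_0)$. It follows that $\|v\|$, $\sigma D[u]$ and $\cP[u_1]-\Phi(n_0)$ are all $O(1/\kappa)$. By the equality case of Theorem 1, $u$ approaches $\cO$, uniformly in $\sigma$. The form $D$ is diagonal in $J$, so completing the square yields
\begin{equation}
\cE[u]\ge\Phi(n_0)+\sigma D[u_1]-S(u_1)/\kappa-O(\kappa^{-2}),
\label{lower}
\end{equation}
where $S=\av{r^*(C-2)^{-1}r}$ is continuous in $u_1$.

We next evaluate $S$ at a point $u_0\in\cO$. For a pair, $F'(|u_0|^2)u_0$ is already admissible. It contains only odd $J$, with squared norms $r_J^2$ for $J\ge3$. Hence $S=S_V$, and $D[u_0]=n_0/2$.

For a wall, $S$ is independent of $\eta$, so take $\eta=0$. Then $F'(|u_0|^2)u_0$ is the same function of the polar angles of $\be_2$ as it was of $(\theta,\gamma)$ for the pair. Its components have the same norms, and they have zero angular momentum about $\be_2$. Admissibility selects angular momentum $\pm1$ about the perpendicular axis $\be_3$. This keeps the fraction $2|d^J_{10}(\pi/2)|^2=w_J$ of each squared norm, where $d^J$ is the Wigner matrix. Hence $S=S_W$.

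The trial states $u_0-\kappa^{-1}(C-2)^{-1}r(u_0)$ attain the bound (\ref{lower}) to the required order. For the pair this is needed only when $\sigma=O(1/\kappa)$. For the wall with $\eta=0$ the trial state has $D=0$ exactly, because a function of $\be_2$ is orthogonal to every gradient field $\partial_\ell h(\be_3)$. This proves Eqs.~(\ref{min}) and (\ref{line}).

It remains to prove the exact symmetry. Let $u_0$ be the point of $\cO$ nearest to $u$ in $L^2$, and let $N$ be the real orthogonal complement of the tangent space of $\cO$ there. Then $u-u_0\in N$. We showed above that the Hessian of $\cP$ is positive definite on the LLL part of $N$. On the remaining part, $\kappa K$ dominates the Hessian of $\cP$, including its cross terms, once $\kappa$ is large. Also $\sigma D$ is convex.

Thus $\cE$ is strictly convex on an $H^1$ ball about $u_0$ in $u_0+N$, whose radius is independent of $\kappa$ and $\sigma$. For large $\kappa$ this ball contains $u$, which is then its unique minimizer. So $u$ is invariant under every combination of rotation, phase and complex conjugation that fixes $u_0$.

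For a pair, these include rotations about $\br$, so $m=0$. For a wall, they include rotations about $\br_1\times\br_2$ with a compensating phase, so $m=1$. They also include the half turn about $\br_1$ followed by conjugation, which gives $|u_+(\theta)|=|u_-(\pi-\theta)|$. $\square$

At $\sigma=0$ and large $\kappa$, Theorems 2 and 3 show that the vortex pair is the unique ground state among all order parameters, up to symmetry. This includes the BEC side at $T=0$.

For the Ginzburg-Landau theory, $\Phi=-n+3n^2/5$ and $n_0=5/6$. Only $J=3$ contributes, with $r_3^2=18n_0^3/175$. Therefore $S_V-S_W=9n_0^3/1400$, and the boundary is
\begin{equation}
\delta_c=\frac{\tau^2}{112}+o(\tau^2).
\end{equation}
For any $\delta>0$, the superfluid just below $T_c$ is thus an equatorial wall. For a narrow resonance, $\delta_0\ll1$, Eq.~(\ref{param}) shows that the wall gives way to the vortex pair as $R$ increases through $R_c$, where
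\begin{equation}
(k_FR_c)^2\simeq\sqrt{\frac{98\,\zeta(3)}{\pi}}\;\frac{E_F}{m_f\lambda\,(T_c-T)} .
\end{equation}
Neither phase (b) nor any nonaxisymmetric phase intervenes.

{\it Conclusions.}
The vortex pair and the equatorial wall are related by inversion on $SO(3)$, and they are the only minimizers of the local energy in the LLL. Landau-level mixing selects the pair, and the finite size of the Cooper pairs selects the wall. When the mixing is weak, this competition determines the phase diagram, and the axial symmetry assumed in Ref.~\cite{Fan} is a theorem.

These are mean-field results for the functionals stated. At strong mixing, Theorem 2 excludes axisymmetric walls from the local theory but does not exclude every nonaxisymmetric state. We have not determined the $T=0$ boundaries of the full BdG problem, including those of phase (b).

\section{Appendix: The double vortex}
We complete the proof of Theorem 2. By symmetry it suffices to treat $u=a(\theta)e^{i(\phi+\gamma)}$ with $a\ge0$, $a\not\equiv0$.

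We first bound the profile of the pair. It obeys $(\sin\theta f')'=Mf\sin\theta$, with $M=\cot^2\theta-1+U$. Suppose $f'<0$ on a maximal interval inside $(0,\pi/2)$. Then $f'=0$ at both ends, $M\le0$ at the left end, and $M$ decreases strictly along the interval. So $\sin\theta f'$ decreases strictly, which is a contradiction. Hence $f$ is nondecreasing toward the equator.

Now use $z=|\cos\theta|$ as the variable, and write $f=\sqrt{1-z^2}\,\varphi(z)$ and $y=\varphi'/\varphi$. The equation becomes $[(1-z^2)^2\varphi']'=U(1-z^2)\varphi$, or
\begin{equation}
U=(1-z^2)(y'+y^2)-4zy .
\label{Riccati}
\end{equation}
The function $(1-z^2)^2\varphi'$ vanishes at $z=0$ and $z=1$. It is positive in between, because $U$ is nonincreasing and not constant. Together with the monotonicity of $f$, this gives $0<y\le z/(1-z^2)$.

For the double vortex use instead $z=\sin^2(\theta/2)$, which is also uniform on $[0,1]$. Equation (\ref{tangent}) then holds with the same function $U(z)$. With $a=(1-z)A(z)$, Eq.~(\ref{Km}) reads $K=\int_0^1z(1-z)^3A'^2dz$. Expand the inequality
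\[
\int_0^1z(1-z)^3\Big(A'-\frac{1+z}{z}\,yA\Big)^2dz\ge0
\]
and integrate the cross term by parts. The boundary term is at most $za^2$ and vanishes at both ends. Using Eq.~(\ref{Riccati}), we obtain
\begin{align}
K+\int_0^1Ua^2dz&\ge\int_0^1\Big[2y-\frac{1-z^2}{z}y^2\Big]a^2dz\nonumber\\
&\ge\int_0^1ya^2dz>0 .
\end{align}
So the double vortex has higher energy than the pair.

\section{Appendix: Pairing within angular momentum shells}
Here we make no local or quasiclassical approximation. Consider $\bD=\bq\times\be_3$, for which $O=2\lambda\,\bq\cdot\mathbf L/R$. The appendix of Ref.~\cite{Fan} compares two members of this family to quartic order: real $\bq$ (the $m=0$ state) and $\bq\cdot\bq=0$ (the wall). We show that {\it at fixed $|\bq|$, the wall minimizes $\Omega$ over the whole family, for every $\mu$, $T$, $R$ and amplitude}. We take a cutoff $l\le l_{\max}$ with $l_{\max}\ge2$.

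Since $O$ commutes with $L^2$, the BdG energies in shell $l$ are $(\xi_l^2+4\lambda^2x_j/R^2)^{1/2}$. Here $\xi_l=l(l+1)/2m_fR^2-\mu$, and $x_1\ge x_2\ge\cdots$ are the squared singular values of $\bq\cdot\mathbf L$. Each level contributes a strictly convex function of $x_j$ to $\Omega_F$. The molecular energy depends only on $|\bq|$.

After a rotation and a change of phase, $\bq\cdot\mathbf L=\alpha L_++\beta L_-$, with $\alpha,\beta\ge0$ and $\alpha^2+\beta^2=|\bq|^2/2$. Compress this matrix to the states $|m|\le k$, where $k\le l$. The compression maps $k+1$ states of one parity into $k$ states of the other, so its rank is at most $2k$. Compression does not increase singular values, and hence
\begin{equation}
\sum_{j\le2k}x_j\ge\frac{|\bq|^2}{2}\sum_{m=-k}^{k-1}\big[l(l+1)-m(m+1)\big],
\end{equation}
with equality for $k=l$. The right side is the same partial sum for the wall, $\beta=0$.

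The nonzero $x_j$ of the wall come in equal pairs, and partial sums of a decreasing sequence are concave in their length. The inequality therefore extends to odd lengths. Thus every spectrum in the family majorizes that of the wall, and Karamata's inequality \cite{MO} proves the claim.

If $\alpha\beta\ne0$ and $l\ge2$, the state $m=0$ has Rayleigh quotient $|\bq|^2l(l+1)/2$ for $(\bq\cdot\mathbf L)^\dagger(\bq\cdot\mathbf L)$ but is not an eigenvector. Then $x_1$ exceeds its value for the wall, and the energy inequality is strict.

Ref.~\cite{Fan} concluded from its expansion that $m=0$ is lower at very low density. However, each term of its difference of quartic coefficients is a positive multiple of $l(l+1)(l-1)(l+2)(2l+1)\ge0$, in agreement with the result above. A vortex phase at low density must therefore involve order parameters outside this family.

\end{document}
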